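# Quantum advantage is unpredictable against every classical heuristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical simulator of quantum circuits can be useful without always being right, provided we can tell when it fails. Huang, Choi, McClean, and Preskill showed that for one simulator, low-weight Pauli propagation, no efficient classical algorithm can tell unless $\mathsf{BPP}=\mathsf{BQP}$. We prove this for every polynomial-time classical heuristic, with the same assumption and error threshold. Even if the heuristic and its judge are designed together, the judge cannot beat a coin toss by an inverse polynomial on all circuits. When a constant margin separates success from failure, a quantum computer can judge every heuristic, and we find the exact condition under which no classical judge exists. That condition holds if factoring is classically hard or if $\mathsf{BQP}\not\subseteq\mathsf{P/poly}$. Under an average-case assumption, one efficiently samplable ensemble of circuits defeats all heuristics and judges at once.

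## I. The quest for a simulator that knows its limits

A weather forecaster who is often wrong is still worth consulting if she says on which days not to trust her. We might hope for the same from a classical simulation of a quantum computer. It would answer the easy questions and tell us where a quantum device is needed. Is admitting an error easier than avoiding one?

> **Puzzle 1: Can Bob know when he is wrong?**
>
> Alice hands Bob a quantum circuit that accepts with probability $p$. Using a classical computer, Bob must name a number $a\in[0,1]$ and say whether it misses $p$ by at least $1/3$. Only his second answer is graded.
>
> - If $p$ is either $0$ or $1$, Bob wins without simulating anything. He names $1/2$ and admits the miss.
> - Now suppose $p$ is either $u$ or $u+2/3$, for some $u\in[1/8,1/4]$.
>
> Can Bob still win without learning which case he is in? What if $u$ is hard to compute? Appendix A gives the solution.

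Huang, Choi, McClean, and Preskill [1] made the prediction of quantum advantage into a computational problem. Given a circuit, one must decide whether a fixed classical heuristic misestimates its acceptance probability by at least $1/3$.

**Example 1 (Pauli propagation).** This heuristic evolves an observable backward through a circuit and discards Pauli terms of high weight. It is accurate on most locally scrambling circuits [2]. Nevertheless, recognizing its failures is classically hard if $\mathsf{BPP}\ne\mathsf{BQP}$ [1, Theorems 1 and 4]. The proof hides a quantum computation behind random gates, which drive the estimate to a value known in advance.

That argument needs a known blind spot of the heuristic. Ref. [1] suggests that prediction against other methods, including future ones, is harder still, but proves the theorem only for Pauli propagation. The extension is not automatic. A future method may have no known blind spot, or it may behave like Bob and make its failures easy to recognize.

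Two recent works address neighboring questions. Schuster and Elben [3] use quantum experiments to probe when simulations based on local information break down. Dunjko [4] asks which kinds of classical access to the output statistics of a quantum algorithm would let us replace it. We know of no earlier hardness theorem that covers the failures of an arbitrary heuristic.

## II. Unpredictable quantum advantages

We let the classical side choose the heuristic and its judge together. Write $p(C)$ for the acceptance probability of a circuit $C$.

**Definition 1 (Self-assessing heuristic).** A self-assessing heuristic is a randomized polynomial-time classical algorithm that maps $C$ to a rational estimate $a\in[0,1]$ and a verdict $v\in\{0,1\}$. The verdict is *correct* if $v=V$, where
$$V=\mathbf 1\big[\,|a-p(C)|\ge 1/3\,\big].$$

Nothing is required of the estimate. The judge may see all of the heuristic's coins and internal data.

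### A. Predictability

**Theorem 1 (Hardness against every heuristic; informal).** *If $\mathsf{BPP}\ne\mathsf{BQP}$, no self-assessing heuristic is correct with probability $1/2+1/\mathrm{poly}(|C|)$ on all circuits. In particular, detecting quantum advantage in the sense of [1] is classically hard against every classical heuristic.*

The constant $1/2$ is optimal, since a coin toss attains it.

The proof, in Appendix C, forces a choice on the heuristic. On suitably built circuits, either its verdict leaks the answer to a quantum computation, or its estimate reveals the solution of a counting problem. Either outcome lets us simulate the computation.

We process the counts with the sum-check method [5], which Cai and Hemachandra [6] used to extract an exact count from short lists of candidates. Using an algorithm to locate its own failures is in the spirit of Gutfreund, Shaltiel, and Ta-Shma [7]. The new ingredient is the circuit that forces the choice.

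### B. Robustness

Theorem 1 uses a sharp threshold, as does [1]. A quantum computer is not expected to resolve such a threshold either: Appendix B shows that the sharp problem is $\mathsf{PP}$-hard for Pauli propagation. The statement in [1] that detection lies in $\mathsf{BQP}$ therefore needs a margin between success and failure.

With a margin, the problem is governed by the following notion. A *decision circuit* is a circuit $Q$ with $p(Q)\ge2/3$ or $p(Q)\le1/3$. Its answer $b(Q)$ is $1$ in the first case and $0$ in the second.

**Definition 2 ($K$-guess simulator).** Let $K$ be a constant. A $K$-guess simulator is a randomized polynomial-time classical algorithm that takes circuits $Q_1,\dots,Q_m$ and $1^t$, and outputs at most $K$ strings. If all $Q_i$ are decision circuits, one of these strings is $b(Q_1)\cdots b(Q_m)$, except with probability $2^{-t}$.

A two-guess simulator would reduce any batch of quantum computations, however large, to a single unknown bit.

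**Theorem 2 (Detection with a margin; informal).** *With a constant margin, detection is quantumly easy against every heuristic. Some classical heuristic and judge succeed at a narrow margin around $1/3$ if and only if a two-guess simulator exists. If factoring is classically hard, or if $\mathsf{BQP}\not\subseteq\mathsf{P/poly}$, detection is classically hard against every heuristic, even for errors of at most $0.01$ versus at least $0.49$.*

The proof is in Appendix D. Its pruning and advice arguments adapt ideas from bounded query complexity, where Amir, Beigel, and Gasarch [8] showed that languages admitting such short lists lie in $\mathsf{P/poly}$.

### C. Typicality

The hard circuits above may depend on the heuristic. An average-case assumption removes that dependence.

**Theorem 3 (One ensemble for all heuristics; informal).** *Suppose some efficiently samplable quantum decision problem is mildly hard on average for classical circuits. Then there is one efficiently samplable ensemble on which every classical judge of every classical heuristic is correct with probability $1/2\pm\mathrm{negl}(n)$. A quantum judge is correct with probability $1-1/\mathrm{poly}(n)$.*

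The proof is in Appendix E.

### D. The path forward

Classical unpredictability is not a defect of Pauli propagation that a better simulator could repair. Our reductions use the heuristic as a black box, so they also cover heuristics trained on polynomially much data from quantum experiments, assuming $\mathsf{BQP}\not\subseteq\mathsf{P/poly}$.

One question remains. For arbitrary heuristics with a constant margin, we have not proved hardness from $\mathsf{BPP}\neq\mathsf{BQP}$ alone. Theorem 2 identifies what is missing.

> **Open question 1: Is the last bit removable?**
>
> Does a two-guess simulator imply $\mathsf{BPP}=\mathsf{BQP}$? A positive answer would remove one bit of advice from classical simulations of quantum circuits. Hirahara [9] characterizes the black-box removal of short advice by the existence of a *selector*. We do not know one for $\mathsf{BQP}$.

# Appendices

## Appendix A: Solution to Puzzle 1

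Every $a<u+1/3$ in $[0,1]$ is accurate for $p=u$ and inaccurate for $p=u+2/3$. Every $a>u+1/3$ in $[0,1]$ behaves the opposite way. For either kind of estimate, a correct verdict tells anyone who knows $u$ which case holds.

Bob's only escape is the midpoint $a=u+1/3$, which misses in both cases. If $u$ is easy to compute, he wins. But Alice can make the digits of $u$ spell out the solution of a counting problem, and then Bob must solve that problem to find the midpoint.

## Appendix B: Circuits and Pauli propagation

Circuits act on $|0\cdots0\rangle$, have one output qubit, and use Hadamard, NOT, CNOT, and Toffoli gates. Computing $b(Q)$ for such decision circuits is $\mathsf{PromiseBQP}$-complete [10]. Our lower bounds carry over to any gate set that implements these gates exactly. We write $|C|$ for the description length, which can be increased by appending cancelling gates.

We describe circuits as classical procedures that toss fair coins and run given quantum circuits. Reversible computation and deferred measurement turn such a procedure, in polynomial time, into a circuit with the same acceptance probability. In particular, a majority vote computes $b(Q)$ with error $2^{-t}$ in size $\mathrm{poly}(|Q|,t)$.

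Let $\mathcal A$ be a deterministic polynomial-time heuristic with estimates in $[0,1]$. We consider two problems.

- $\mathrm{Detect}_{\mathcal A}$: decide whether $|\mathcal A(C)-p(C)|\ge1/3$.
- $\mathrm{Detect}^{\alpha,\beta}_{\mathcal A}$, for rational constants $0<\alpha<\beta<1/2$: decide whether $|\mathcal A(C)-p(C)|$ is at least $\beta$ or at most $\alpha$, promised that one holds.

Ref. [1] allows the circuit an $n$-bit input and promises that the heuristic fails on at least $2/3$ of the inputs or succeeds on at least $2/3$. The problem $\mathrm{Detect}_{\mathcal A}$ is the case $n=0$, where this promise always holds, so its hardness implies hardness of the general problem. If $n\ge1$ is required, add idle input wires. Our proofs then apply to any heuristic whose estimate ignores the values on those wires.

Pauli propagation with constant cutoff $k\ge1$ evolves $Z_{\rm out}$ backward and discards terms of weight above $k$ after each layer. It converts the resulting expectation value $z$ into the estimate $(1-z)/2$, clipped to $[0,1]$.

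**Proposition 1.** *For this heuristic, $\mathrm{Detect}^{\alpha,\beta}_{\mathcal A}$ is $\mathsf{PromiseBQP}$-hard and $\mathrm{Detect}_{\mathcal A}$ is $\mathsf{PP}$-hard, both under deterministic many-one reductions.*

*Proof.* Append $k$ layers to a circuit, each a CNOT from a fresh $|0\rangle$ ancilla onto the output qubit. The acceptance probability is unchanged. Going backward, each layer multiplies $Z_{\rm out}$ by one ancilla $Z$. The operator reaches weight $k+1$ and is discarded, so the estimate is exactly $1/2$.

For the first claim, apply this to a circuit that accepts with probability within $\min(\alpha,1/2-\beta)$ of $(1+b(Q))/2$.

For the second, take a formula $\varphi$ on $r$ variables and an integer $1\le T\le2^r$. Deciding whether $\#\varphi\ge T$ is $\mathsf{PP}$-hard. With probability $1/8$, output $\varphi(y)$ for a random $y$. On a disjoint event whose probability is within $2^{-r-5}$ of $5/6-2^{-r-3}(T-1/2)$, output $1$. Otherwise output $0$. The acceptance probability is within $2^{-r-5}$ of
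$$5/6+2^{-r-3}(\#\varphi-T+1/2).$$
It is therefore at distance at least $1/3$ from $1/2$ exactly when $\#\varphi\ge T$. ∎

## Appendix C: Classical hardness against every heuristic

**Theorem 4 (Formal version of Theorem 1).** *The following are equivalent.*

1. *$\mathsf{PromiseBPP}=\mathsf{PromiseBQP}$.*
2. *There are a self-assessing heuristic and a polynomial $q$ such that, on every circuit $C$, the verdict is correct with probability at least $1/2+1/q(|C|)$.*

*For any fixed $c>0$, the equivalence still holds if every verdict is counted as correct when $|a-p(C)|$ is within $2^{-|C|^c}$ of $1/3$.*

A heuristic $\mathcal A$ together with a bounded-error classical algorithm for $\mathrm{Detect}_{\mathcal A}$ satisfies statement 2, and statement 1 implies $\mathsf{BPP}=\mathsf{BQP}$. Hence **if $\mathsf{BPP}\neq\mathsf{BQP}$, then $\mathrm{Detect}_{\mathcal A}\notin\mathsf{BPP}$ for every $\mathcal A$.**

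*Proof.* Under statement 1, we can estimate $p(C)$ classically to within $1/10$ with probability $3/4$ and output $v=0$. This gives statement 2.

Now assume statement 2, with $q$ nondecreasing, and let $Q$ be a decision circuit with answer $b$. We compute $b$ in randomized polynomial time.

The plan is to express $p(Q)$ through a family of counts, and to build for each count a circuit of the kind in Puzzle 1. If the heuristic keeps naming the midpoint, we learn the counts and hence $p(Q)$. Otherwise we find a circuit on which it rarely names the midpoint, but whose midpoint we can compute. Its verdicts on that circuit reveal $b$.

**Step 1: A family of counts.** Suppose $Q$ has $h$ Hadamard gates. Summing over pairs of computational paths, as in [11], writes $2^hp(Q)$ as the number of accepting pairs with a common endpoint and equal signs, minus the number with opposite signs. The parsimonious Cook–Levin reduction then gives 3-CNF formulas with
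$$2^hp(Q)=\#\varphi_+-\#\varphi_- .$$
Adding variables forced to zero, we may assume that both have $r\ge1$ variables.

Replace each clause by $1-\prod(1-\text{literal})$ and multiply the clauses. Subtracting the two resulting polynomials gives an integer polynomial $F$ that we can evaluate efficiently. Its degree is at most $d$, where $d$ is three times the larger number of clauses.

Put $n=\max(|Q|,r,d)$, $I=\{0,\dots,2^n-1\}$, and $W=2^{nd+2}$. Each clause has absolute value at most $2^{3n}$ on $I^r$, so $|F|<W$ there. For a *prefix* $\sigma\in I^j$ with $0\le j\le r$, define
$$S(\sigma)=\sum_{y\in\{0,1\}^{r-j}}F(\sigma,y).$$
Then $S(\emptyset)=2^hp(Q)$. For $j<r$, the polynomial $g_\sigma(X)=S(\sigma,X)$ has degree at most $d$ and satisfies
$$S(\sigma)=g_\sigma(0)+g_\sigma(1).$$

We pack $g_\sigma$ into one integer. Set $e=r-j-1$, $Z=2^{r+1}W$, and $2^M=Z^{d+1}$, and let
$$N_\sigma=\sum_{i=0}^d\big(g_\sigma(i)+2^eW\big)Z^i .$$
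Each bracket lies in $[0,Z)$. Thus $0\le N_\sigma<2^M$, and $N_\sigma$ determines $g_\sigma$ by reading base-$Z$ digits and interpolating.

We can toss a coin of bias exactly $N_\sigma/2^M$ in polynomial time. Indeed, $N_\sigma=\sum_{y\in\{0,1\}^e}T(y)$, where
$$T(y)=\sum_{i=0}^d\big(F(\sigma,i,y)+W\big)Z^i,\qquad 0\le T(y)<4WZ^d\le2^{M-e}.$$
Choose $y$ and $z\in\{0,\dots,2^{M-e}-1\}$ uniformly, and output $1$ if $z<T(y)$.

**Step 2: Test circuits.** Let $\lambda=2^{-M-3}$, and let $\kappa$ be an $O(M)$-bit dyadic rational within $\lambda/8$ of $2/3$. The circuit $C_\sigma$ chooses among four exclusive branches.

- With probability $\kappa$, output a majority vote of runs of $Q$ that equals $b$ except with probability $\lambda/8$.
- With probability $1/8$, output $1$.
- With probability $1/8$, output the coin from Step 1.
- Otherwise output $0$.

Define the midpoint $\mu_\sigma=11/24+\lambda N_\sigma$, which lies in $[11/24,14/24)$. Then
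$$\Big|\,p(C_\sigma)-\Big(\mu_\sigma+\frac{2b-1}{3}\Big)\Big|\le\frac\lambda4. \tag{C1}$$
Constructing $C_\sigma$ requires neither $b$ nor $N_\sigma$. Pad it so that $2^{-|C_\sigma|^c}<\lambda/4$. All these circuits have size at most some $s=\mathrm{poly}(n)$, and we set $\varepsilon=1/q(s)$.

Call an estimate $a$ for $C_\sigma$ a *hit* if $|a-\mu_\sigma|<\lambda/2$.

**Lemma 1 (The forced choice).** *If $a$ is a hit, then $N_\sigma$ is the integer nearest to $(a-11/24)/\lambda$. If $a$ is not a hit, then $|a-p(C_\sigma)|$ differs from $1/3$ by at least $\lambda/4$, and*
$$V=b\oplus\mathbf 1[a>\mu_\sigma].$$

*Proof.* The first claim is immediate. For the second, write $p=p(C_\sigma)$ and use (C1), $a\in[0,1]$, and $\lambda\le1/8$.

Suppose $b=0$.

- If $a\ge\mu_\sigma+\lambda/2$, then $a-p\ge1/3+\lambda/4$, so $V=1$.
- If $a\le\mu_\sigma-\lambda/2$, then $a-p\le1/3-\lambda/4$. Also $p-a\le1/4+\lambda/4\le1/3-\lambda/4$, so $V=0$.

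Suppose $b=1$.

- If $a\le\mu_\sigma-\lambda/2$, then $p-a\ge1/3+\lambda/4$, so $V=1$.
- If $a\ge\mu_\sigma+\lambda/2$, then $p-a\le1/3-\lambda/4$. Also $a-p\le5/24+\lambda/4\le1/3-\lambda/4$, so $V=0$. ∎

Call $\sigma$ *exposed* if the heuristic hits on $C_\sigma$ with probability below $\varepsilon/2$. For an exposed $\sigma$, Lemma 1 gives
$$\Pr\big[\,v\oplus\mathbf 1[a>\mu_\sigma]=b\,\big]\ \ge\ \frac12+\varepsilon-\frac\varepsilon2 . \tag{C2}$$
This also holds under the lenient grading in the theorem, because that grading affects only hits. It remains to find an exposed prefix whose midpoint we know.

**Step 3: Compute a count or find an exposed prefix.** Let $\ell=\lceil2n/\varepsilon\rceil$. The procedure $\mathrm{Probe}(\sigma)$ returns either a value or a prefix.

1. If $\sigma$ has length $r$, return the value $F(\sigma)$.
2. Run the heuristic $\ell$ times on $C_\sigma$. Round each estimate as in Lemma 1, discard integers outside $[0,2^M)$, and decode the rest. This gives a list $L$ of at most $\ell$ polynomials of degree at most $d$.
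3. Choose $t\in I$ uniformly and call $\mathrm{Probe}(\sigma,t)$. If that call returns a prefix, return the same prefix.
4. Otherwise it returns a value $w$. If some $f\in L$ has $f(t)=w$, return the value $f(0)+f(1)$. If none does, return the prefix $\sigma$.

**Lemma 2.** *Except with probability $r(e^{-n}+\ell d\,2^{-n})$, $\mathrm{Probe}(\sigma)$ returns either the value $S(\sigma)$ or an exposed prefix that equals or extends $\sigma$.*

*Proof.* At each of the at most $r$ levels of recursion, we exclude two events.

The first is that the current prefix $\sigma$ is not exposed, yet $g_\sigma\notin L$. A single hit puts $g_\sigma$ in $L$, so this has probability at most $(1-\varepsilon/2)^\ell\le\exp(-n)$.

The second is that some $f\in L$ with $f\ne g_\sigma$ has $f(t)=g_\sigma(t)$. Since $t$ is independent of $L$, this has probability at most $\ell d\,2^{-n}$.

Assume neither event occurs, and induct from the deepest call upward. A returned value $w$ equals $S(\sigma,t)=g_\sigma(t)$. If some $f\in L$ matches it, then $f=g_\sigma$ and we return $S(\sigma)$. If none matches, then $g_\sigma\notin L$, so $\sigma$ is exposed. ∎

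**Step 4: Recover the answer.** Run $\mathrm{Probe}(\emptyset)$. If it returns a value, we know $p(Q)$ exactly and hence $b$.

Otherwise we hold an exposed prefix $\sigma$. Run $\mathrm{Probe}(\sigma,i)$ for $i=0,\dots,d$. If any of these calls returns a prefix, replace $\sigma$ by that prefix and repeat. Each replacement strictly lengthens $\sigma$, and calls at length $r$ always return values. So within $r$ rounds, all $d+1$ calls return values.

At that point $\sigma$ is exposed and we know $g_\sigma(0),\dots,g_\sigma(d)$, hence $N_\sigma$ and $\mu_\sigma$. Run the heuristic $O(n/\varepsilon^2)$ more times on $C_\sigma$, and output the majority of the bits $v\oplus\mathbf 1[a>\mu_\sigma]$. By (C2) and Hoeffding's inequality, this equals $b$ except with probability $2^{-n}$.

There are at most $1+r(d+1)$ top-level calls to Probe, and each makes a single chain of recursive calls. The running time is polynomial, and the total error probability is $\mathrm{poly}(n)2^{-n}$. Finitely many small instances are handled directly. Thus $\mathsf{PromiseBQP}\subseteq\mathsf{PromiseBPP}$. ∎

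## Appendix D: Detection with a margin

Call a self-assessing heuristic *$(\alpha,\beta)$-reliable* if, on every $C$, the following event has probability at most $2^{-|C|}$:
$$\big(v=1\text{ and }|a-p(C)|\le\alpha\big)\quad\text{or}\quad\big(v=0\text{ and }|a-p(C)|\ge\beta\big).$$
If $\mathrm{Detect}^{\alpha,\beta}_{\mathcal A}\in\mathsf{PromiseBPP}$, then $\mathcal A$ together with a majority vote of the detector is reliable.

**Theorem 5 (Formal version of Theorem 2).** *Fix rationals $0<\alpha<\beta<1/2$.*

- *(a) For every $\mathcal A$, the problem $\mathrm{Detect}^{\alpha,\beta}_{\mathcal A}$ is in $\mathsf{PromiseBQP}$.*
- *(b) An $(\alpha,\beta)$-reliable heuristic yields a $K$-guess simulator with $K=\lfloor1/(2\alpha)\rfloor+1$.*
- *(c) A two-guess simulator yields an $(\alpha,\beta)$-reliable heuristic.*
- *(d) If a $K$-guess simulator exists for any constant $K$, then $\mathsf{BQP}\subseteq\mathsf{P/poly}$ and integers can be factored in randomized polynomial time.*

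For $\alpha>1/4$, part (b) gives $K=2$, so (b) and (c) form an equivalence. If either conclusion of (d) is false, then $\mathrm{Detect}^{\alpha,\beta}_{\mathcal A}$ lies in $\mathsf{PromiseBQP}\setminus\mathsf{PromiseBPP}$ for every $\mathcal A$, $\alpha$, and $\beta$.

*Proof.*

**(a) The problem is quantumly easy.** Compute $\mathcal A(C)$, and estimate $p(C)$ to within $(\beta-\alpha)/3$ by running $C$. Compare the distance between the two numbers with $(\alpha+\beta)/2$.

**(b) A verdict eliminates a candidate.** Let $\eta=\min(\alpha-\frac1{2K},\frac12-\beta)$, which is positive. Suppose we hold $K+1$ distinct candidates $z_0,\dots,z_K$ for the string $b(Q_1)\cdots b(Q_i)$.

Build a circuit $C$ that computes this string with error at most $\eta/2$. If it obtains $z_j$, it accepts with a dyadic probability within $\eta/2$ of $j/K$. If it obtains no candidate, it rejects. When $z_j$ is the true string, $|p(C)-j/K|\le\eta$.

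Run the heuristic on $C$ and delete one candidate.

- If $v=1$, delete the $z_j$ for which $j/K$ is nearest to $a$. If $z_j$ were true, the error would be at most $1/(2K)+\eta\le\alpha$.
- If $v=0$, delete the $z_j$ for which $j/K$ is farthest from $a$. If $z_j$ were true, the error would be at least $1/2-\eta\ge\beta$.

So the true string is deleted with probability at most $2^{-|C|}$.

Start from the empty string. For $i=1,\dots,m$, extend every candidate by both bits, then delete candidates until at most $K$ remain. This takes at most $mK$ deletions. Padding each circuit to length at least $t+mK$ makes the total error at most $2^{-t}$.

**(c) Two guesses suffice.** Choose a constant $\gamma$ with $1/\gamma$ an integer and $3\gamma<(\beta-\alpha)/2$. Given $C$, begin with the set $\{0,\gamma,\dots,1\}$, and let $\theta$ be an element nearest to $p(C)$.

While the set contains three points with pairwise distances above $2\gamma$, do the following. For $j=1,2,3$, build a circuit $Q_j$ that estimates $p(C)$ to within $\gamma/2$ with probability at least $2/3$, and accepts if the $j$-th point is nearest to its estimate. Run the simulator on $Q_1,Q_2,Q_3$. Its two guesses omit one of the strings $100$, $010$, $001$, and we delete the corresponding point.

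If $\theta$ is among the three points, then the $Q_j$ are decision circuits and their answer string marks $\theta$. If it is not among them, it cannot be deleted. So $\theta$ survives except with probability $(1+1/\gamma)2^{-t}$, which we make at most $2^{-|C|}$.

At the end, take a maximal subset of the survivors with pairwise distances above $2\gamma$. It has at most two points $q_1,q_2$, taken equal if there is only one. One of them is within $2\gamma$ of $\theta$, and hence within $3\gamma$ of $p(C)$.

Output $a=(q_1+q_2)/2$. Its error is within $3\gamma$ of $|q_1-q_2|/2$, whichever guess is right. Setting $v=\mathbf 1[\,|q_1-q_2|\ge\alpha+\beta\,]$ is therefore reliable.

**(d) Few guesses give classical algorithms.** By Shor's algorithm [12], each bit of the sorted prime factorization of an integer is the answer of an efficiently constructible decision circuit. Run the simulator on these circuits, and check its $K$ guesses by multiplication and primality testing. This factors the integer.

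For the circuit upper bound, let $X$ be the set of decision circuits of length $n$, and put $m=2K$. Taking $t=nm+1$, a union bound lets us fix the simulator's coins so that it succeeds on every tuple in $X^m$.

Call position $i$ of a tuple *determined* if the list does not contain the true string with only bit $i$ flipped. At most $K-1$ positions are undetermined. For any nonempty $Y\subseteq X$, a random position of a random tuple in $Y^m$ is therefore determined with probability above $1/2$. By averaging, we can fix a position $i$ and the other $m-1$ entries so that position $i$ is determined for at least half of the circuits in $Y$.

Store $i$, these entries, and their answers as advice. Given $Q\in X$, insert it at position $i$, run the simulator, and keep the guesses that agree with the stored answers. The true string is always kept. If it is the only one, we have learned $b(Q)$, and otherwise we abstain.

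This rule never errs on $X$ and resolves at least half of $Y$. Start with $Y=X$ and repeat on the unresolved circuits. After $n+1$ rounds none remain, and the total advice has polynomial length. Thus $\mathsf{BQP}\subseteq\mathsf{P/poly}$. ∎

## Appendix E: One ensemble for all heuristics

**Theorem 6 (Formal version of Theorem 3).** *Suppose a classical polynomial-time sampler outputs a decision circuit $Q$ on input $1^n$. Suppose also that there is a polynomial $q$ such that every polynomial-size classical circuit family miscomputes $b(Q)$ with probability at least $1/q(n)$, for all large $n$.*

*Then there is a classically polynomial-time samplable ensemble $\mathcal E_n$ with the following properties. For $C\sim\mathcal E_n$ and every self-assessing heuristic, even a nonuniform one of polynomial size:*

1. *$\Pr[v=V]=1/2\pm\mathrm{negl}(n)$.*
2. *For any inverse polynomial $\gamma$, a polynomial-time quantum algorithm given $(C,a)$ computes $V$ with error probability at most $7\gamma+\mathrm{negl}(n)$.*

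*Proof.* We use Yao's XOR lemma [13] in the following form. Under the stated hypothesis, no polynomial-size family predicts the parity of the answers of $nq(n)$ independent samples with non-negligible advantage.

Draw $n+1$ independent blocks of $nq(n)$ samples. Let $Y$ denote all the samples, and let $B=(B_0,\dots,B_n)$ be the block parities. A hybrid argument, with the other blocks and their parities fixed as advice, shows that $(Y,B)$ is indistinguishable from $(Y,U)$ by polynomial-size circuits. Here $U$ is uniform and independent of $Y$.

Define
$$\pi(B)=\frac23B_0+\frac13\sum_{i=1}^n2^{-i}B_i .$$
From $Y$ alone, build a circuit $C$ that computes $B$ by majority votes and satisfies $|p(C)-\pi(B)|\le2^{-n}$. This defines $\mathcal E_n$.

Let $\xi$ be uniform on $J=[0,1/3]\cup[2/3,1]$. For every $a\in[0,1]$ and $\gamma>0$,
$$\Pr\big[\,|a-\xi|\ge\tfrac13\,\big]=\tfrac12,\qquad \Pr\Big[\,\big||a-\xi|-\tfrac13\big|\le\gamma\Big]\le6\gamma. \tag{E1}$$
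For the first identity, consider the window $(a-1/3,a+1/3)$. If $a\le1/3$ or $a\ge2/3$, it covers one interval of $J$ up to endpoints and misses the other. Otherwise it meets $J$ in length $(2/3-a)+(a-1/3)=1/3$. The second bound holds because $\xi$ has density $3/2$ and the event is a union of two intervals of length $2\gamma$.

Extending the binary expansion couples $\pi(U)$ to such a $\xi$, independent of $(a,v)$, with $|\pi(U)-\xi|\le2^{-n}$. By (E1), the verdict equals $\mathbf 1[\,|a-\pi(U)|\ge1/3\,]$ with probability $1/2\pm O(2^{-n})$. Also, $|a-\pi(U)|$ lies within $\gamma$ of $1/3$ with probability at most $6\gamma+O(2^{-n})$.

Both events can be tested by polynomial-size classical circuits given $(Y,U)$. Their probabilities therefore change negligibly when $U$ is replaced by $B$. The second bound at $\gamma=2^{-n}$ shows that replacing $\pi(B)$ by $p(C)$ changes the correct verdict with negligible probability. This proves statement 1.

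For statement 2, run $C$ enough times to estimate $p(C)$ within $\gamma$, except with probability $\gamma$, and compute the verdict from that estimate. A good estimate gives the wrong verdict only when $|a-p(C)|$ is within $\gamma$ of $1/3$. This has probability at most $6\gamma+\mathrm{negl}(n)$. ∎
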